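\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{question*}{Question}
\newtheorem{thm}{Theorem}[section]
\newtheorem{fact}[thm]{Fact}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\acl}{\operatorname{acl}}
\newcommand{\dcl}{\operatorname{dcl}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Bet}{\mathrm{Bet}}
\newcommand{\Cyc}{\mathrm{Cyc}}
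\newcommand{\Sep}{\mathrm{Sep}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\begin{document}

\title[On reducts of the ordered integers and of Presburger arithmetic]{On reducts of the ordered integers\\ and of Presburger arithmetic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all reducts of $(\Z,<)$, solving a problem of Semenov and Soprunov. We also determine all structures between successor arithmetic $(\N,S)$ and Presburger arithmetic $(\N,+)$. It follows that one can decide whether a Presburger relation is definable from given Presburger relations and the successor. Without the successor this problem is undecidable.
\end{abstract}

\maketitle

\section{Introduction}

Unless parameters are mentioned, \emph{definable} means first-order definable without parameters. A structure $\cM$ is a \emph{reduct} of a structure $\cP$ on the same universe if all relations of $\cM$ are definable in $\cP$. Two structures are \emph{interdefinable} if each is a reduct of the other. Up to interdefinability, the reducts of $\cP$ form a lattice.

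Every linear order defines three classical relations. They are the betweenness relation $\Bet$, the cyclic order $\Cyc$, and the separation relation $\Sep(a,b,c,d)$, which says that the four points are distinct and that exactly one of $b,d$ lies between $a$ and $c$. By the work of Frasnay \cite{Fra65} and Cameron \cite{Cam76}, these give all the proper nontrivial reducts of $(\Q,<)$. Most later classifications also concern $\aleph_0$-categorical structures. Semenov and Soprunov have pursued the corresponding problem for arithmetical structures, starting from a question of P.~S.~Novikov about the addition of integers; see \cite{SSU14,SS24}.

\begin{question*}
What are the reducts of $(\Z,<)$? What are the reducts of Presburger arithmetic?
\end{question*}

We answer the first question completely, and the second for all reducts that define the successor function $S$. Two parts of the lattice of $(\Z,<)$ were known.

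\begin{fact}[\cite{SS21}]\label{fact:succ}
Every reduct of $(\Z,S)$ is interdefinable with exactly one of the following: the pure set, or $(\Z,R)$, where $n\ge1$ and $R$ is one of the relations
\[
x-y=n,\qquad x-y=z-w\in\{n,-n\},\qquad |x-y|=n.
\]
\end{fact}

\begin{fact}[\cite{SS24}]\label{fact:codirection}
Up to interdefinability, exactly six reducts of $(\Z,<)$ define the relation $x-y=z-w\in\{1,-1\}$. They are given by this relation and by $S$, $\Sep$, $\Bet$, $\Cyc$ and $<$.
\end{fact}

The last section of \cite{SS24} poses the description of the whole lattice as an open problem and divides it into three questions. The following theorem answers all three.

\begin{thm}\label{thm:order}
Every reduct of $(\Z,<)$ is interdefinable either with one of the structures in Fact~\ref{fact:succ}, or with one of $(\Z,\Sep)$, $(\Z,\Bet)$, $(\Z,\Cyc)$, $(\Z,<)$.
\end{thm}

The two parts of the list fit together as follows. The relations $<$ and $\Cyc$ define everything in Fact~\ref{fact:succ}. The relations $\Bet$ and $\Sep$ define the second and third series. They define no relation of the first series, since they are invariant under $x\mapsto-x$.

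For Presburger arithmetic, Conant \cite{Con18} proved that, allowing parameters, nothing lies strictly between $(\Z,+)$ and $(\Z,+,<)$. Another proof is given in \cite{AD19}. Several individual reducts have been characterized among all Presburger relations, in particular the group of integers \cite{CF10} and the order with congruences \cite{Cho08,Mil17}. We describe the whole interval between $(\N,S)$ and $(\N,+)$. Parameters make no difference here, as $S$ defines every natural number.

\begin{defn}
The \emph{basic relations} on $\N$ are $\le$, the graph of $+$, and the following, where $m,n\ge1$ are integers and $\lambda>0$ is rational:
\begin{align*}
D_m(x)&\iff m\mid x,\\
L_\lambda(x,y)&\iff y=\lambda x,\\
O_{\lambda,n}(x,y)&\iff x\le y\le\lambda x\ \text{ and }\ n\mid y-x\qquad(\lambda>1),\\
A(x,y,z)&\iff x+y=z\ \text{ and }\ x\le y\le 2x.
\end{align*}
\end{defn}

Thus $O_{\lambda,1}$ and $A$ are the order and the addition restricted to numbers of comparable size.

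A \emph{supernatural number} is a formal product $\prod_p p^{k_p}$ over the primes, with $k_p\in\N\cup\{\infty\}$. Let $H$ be a subgroup of $(\Q_{>0},\cdot)$. A prime \emph{occurs in} $H$ if it divides the numerator of an element of $H$. For $H\ne1$, let $e(H)$ be the greatest common divisor of the numbers $a-b$, where $a/b\in H$ is in lowest terms. For supernatural $\fm$ and $\fn$, we call $(H,\fm)$ \emph{admissible} if $p^\infty\mid\fm$ for every prime $p$ occurring in $H$. We call $(H,\fm,\fn)$ \emph{admissible} if in addition $H\neq1$ and $\fm\mid\fn\mid e(H)\fm$. For admissible data put
\begin{align*}
\cS(H,\fm)&:=\bigl(\N,S,(L_\lambda)_{\lambda\in H},(D_m)_{m\mid\fm}\bigr),\\
\cO(H,\fm,\fn)&:=\bigl(\cS(H,\fm),(O_{\lambda,n})_{1<\lambda\in H,\ n\mid\fn}\bigr),\\
\cA&:=(\N,S,A).
\end{align*}
A superscript $\le$ denotes the expansion by the order.

\begin{thm}\label{thm:presburger}
Every reduct of $(\N,+)$ that defines $S$ is interdefinable with exactly one of the following structures:
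\begin{enumerate}
\item $\cS(H,\fm)$, for an admissible pair $(H,\fm)$;
\item $\cS(1,\fm)^{\le}$, for a supernatural number $\fm$;
\item $\cO(H,\fm,\fn)$ or $\cO(H,\fm,\fn)^{\le}$, for an admissible triple $(H,\fm,\fn)$;
\item $\cA$, $\cA^{\le}$ or $(\N,+)$.
\end{enumerate}
The structures in \textup{(1)--(3)} define no basic relations besides those in their signatures. The structure $\cA$ defines all basic relations except $\le$ and $+$, and $\cA^{\le}$ defines all except $+$.
\end{thm}

The last two sentences of the theorem determine all inclusions between these structures.

\begin{cor}
The structure $\cA^{\le}$ is the greatest proper reduct of $(\N,+)$ that defines $S$. Hence, if a family of Presburger relations defines addition together with $S$, then so does one of its members.
\end{cor}

\begin{proof}
Each structure in the list other than $(\N,+)$ is generated by $S$ and basic relations other than $+$. All of these are definable in $\cA^{\le}$, while $+$ is not.
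\end{proof}

The parameter $\fn$ records congruences which can be tested only between numbers of comparable size. For example, $(\N,\le,O_{4,3})$ is interdefinable with $\cO(4^{\Z},2^\infty,3\cdot2^\infty)^{\le}$. So it does not define the set of multiples of $3$.

We do not classify the reducts of Presburger arithmetic that fail to define $S$. The second part of the next theorem shows that no classification of them can be effective in the way Theorem~\ref{thm:presburger} is, even for the group $(\Z,+)$ of Novikov's question.

\begin{thm}\label{thm:decision}
Consider relations $R$ and $R'$ given by formulas in the language $\{+\}$.
\begin{enumerate}
\item Over $\N$, it is decidable whether $R'$ is definable in $(\N,S,R)$.
\item Over $\N$, and also over $\Z$, it is undecidable whether $R'$ is definable from $R$ alone. This remains so if parameters are allowed.
\end{enumerate}
\end{thm}

Both classifications are proved by studying definable sets in one variable in a saturated model, as in \cite{AD19}. Recognizing a point of a Presburger set by the pattern of the set around it is an idea familiar from Muchnik's definability criterion \cite{Muc03}.

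\section{Dimension in reducts}

We fix notation, recall some standard facts, and compare algebraic closure in a reduct with algebraic closure in the ambient structure.

Let $\cP$ be $(\Z,<)$ or $(\N,+)$, and let $\cM$ be a reduct of $\cP$. Fix an elementary extension $U$ of $\cP$ all of whose reducts are $\aleph_1$-saturated and strongly $\aleph_1$-homogeneous; a suitable special model will do. We identify each relation definable in $\cP$ with its extension to $U$. Let $G$ be the group of permutations of $U$ that preserve the relations of $\cM$, and let $G_B$ be the pointwise stabilizer of a finite set $B$. The \emph{galaxy} of $a\in U$ is the set of points at finite distance from $a$. We write $\acl$ for algebraic closure in the sense of $\cP$, and $\acl_\cM$, $\dcl_\cM$ for the closures in the sense of $\cM$.

\begin{fact}[Svenonius \cite{Sve59}]\label{fact:sven}
A relation which is $\cP$-definable over $B$ is $\cM$-definable over $B$ if and only if it is $G_B$-invariant.
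\end{fact}

In particular, $G$ determines $\cM$ up to interdefinability. By saturation and homogeneity, $a\in\acl_\cM(B)$ if and only if the $G_B$-orbit of $a$ is countable.

\begin{defn}
For a finite tuple $\bar a$, let $\dim(\bar a/B)$ be the number of $i$ such that $a_i\notin\acl(Ba_1\dots a_{i-1})$. Define $\dim_\cM(\bar a/B)$ in the same way from $\acl_\cM$.
\end{defn}

In both ambient structures $\acl$ satisfies exchange, so $\dim$ does not depend on the order of the tuple.

\begin{lem}\label{lem:generic}
The number $\dim_\cM(\bar a/B)$ is the maximum of $\dim(\bar a'/B)$ over all $\bar a'$ with the same $\cM$-type over $B$ as $\bar a$. In particular, it does not depend on the order of the tuple.
\end{lem}

\begin{proof}
For every such $\bar a'$ we have $\dim(\bar a'/B)\le\dim_\cM(\bar a'/B)=\dim_\cM(\bar a/B)$. To get equality, choose the entries of $\bar a'$ one at a time. If $a_i\notin\acl_\cM(Ba_1\dots a_{i-1})$, there are uncountably many choices for $a'_i$. We take one outside the countable set $\acl(Ba'_1\dots a'_{i-1})$.
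\end{proof}

\begin{fact}\label{fact:pres}
Let $\cP=(\N,+)$.
\begin{enumerate}
\item For every formula $\phi(x;\bar y)$ there is $m\ge1$ such that, for every $\bar b$, one can partition $U$ into finitely many intervals on each of which $\phi(U;\bar b)$ agrees with a union of residue classes modulo $m$.
\item Definable functions are piecewise affine over $\Q$, and $\acl(B)$ is the set of points of $U$ in the $\Q$-span of $B\cup\{1\}$.
\item Every definable subset of $\N^n$ is a finite union of \emph{linear sets} $b+\N p_1+\dots+\N p_k$, where $b\in\N^n$ and the \emph{periods} $p_1,\dots,p_k\in\N^n$ are linearly independent.
\end{enumerate}
\end{fact}

Parts (1) and (2) follow from Presburger's quantifier elimination. For (3), see \cite{GS66,Ito69}.

\section{Proof of Theorem \ref{thm:order}}

In this section $\cP=(\Z,<)$. The $\cP$-type of a tuple is determined by the order of its entries and the finite differences between them, and $\acl(B)$ is the union of the galaxies that meet $B$. We distinguish cases according to whether $\cM$ defines, with parameters, an infinite and coinfinite subset of $U$.

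\subsection{The strongly minimal case}

\begin{prop}\label{prop:stable}
If $\cM$ is stable, then it is a reduct of $(\Z,S)$.
\end{prop}

\begin{proof}
Take $a_0<a_1<\cdots$ in distinct galaxies. For each $k$, the sequence of blocks $(a_i-k,\dots,a_i+k)_{i<\omega}$ is indiscernible in $\cP$, hence in $\cM$. By stability it is an indiscernible set in $\cM$.

Suppose that $\bar b$ and $\bar c$ have the same type in $(U,S)$, that is, the same finite differences. For large $k$, they have the same $\cP$-types as two tuples taken from these blocks which differ only by a permutation of the blocks. So $\bar b$ and $\bar c$ have the same $\cM$-type. Now apply Fact~\ref{fact:sven} to the reduct $(\Z,S)$.
\end{proof}

\subsection{The case of an infinite and coinfinite set}

Suppose that $\phi$ is an $\cM$-formula and that $X=\phi(U;\bar b)$ is infinite and coinfinite. We first recover adjacency, and then separation.

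\begin{lem}\label{lem:adjacent}
The relation $|x-y|=1$ is definable in $\cM$.
\end{lem}

\begin{proof}
Fix $a\in U$. We claim that $a+1\in\acl_\cM(a)$.

By Lemma~\ref{lem:generic} we may assume that $\dim(\bar b)=\dim_\cM(\bar b)=:d$. Choose $c\in X$ and $c'\notin X$, both outside $\acl(\bar b)$. They lie in different galaxies, because all points of a galaxy disjoint from $\bar b$ have the same $\cP$-type over $\bar b$.

Suppose that the claim fails. Then $(a,a+1)$ has the $\cM$-type of a pair of points in different galaxies. So some $\sigma\in G$ maps $\{c,c'\}$ onto $\{a,a+1\}$. We have
\[
\dim_\cM(\sigma\bar b/a,a+1)=\dim_\cM(\bar b/c,c')\ge\dim(\bar b/c,c')=d.
\]
By Lemma~\ref{lem:generic} there is $\bar b'$, with the same $\cM$-type over $\{a,a+1\}$ as $\sigma\bar b$, such that
\[
\dim(\bar b'/a)\ge d=\dim_\cM(\bar b')\ge\dim(\bar b').
\]
Hence no entry of $\bar b'$ lies in the galaxy of $a$. But $\phi(U;\bar b')$ contains exactly one of $a$ and $a+1$, a contradiction. This proves the claim.

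So $\cM$ defines a binary relation $R$ with finite sections such that $R(a,a+1)$ holds. It is a finite union of relations $y-x=j$, so $(\Z,R)$ appears in Fact~\ref{fact:succ}. In the pure set, and in the structures of that list with $n>1$, the point $a+1$ is not algebraic over $a$. Therefore $n=1$, and each of the three structures with $n=1$ defines $|x-y|=1$.
\end{proof}

\begin{prop}\label{prop:sep}
The relation $\Sep$ is definable in $\cM$.
\end{prop}

\begin{proof}
The galaxies of $\bar b$ cut the rest of $U$ into finitely many convex pieces. Each piece is contained in $X$ or disjoint from it, and both possibilities occur. So membership in $X$ changes across some galaxy $\gamma$ of $\bar b$. Let $\tau\in\Aut(U,<)$ move $\gamma$ to the right and fix the other galaxies of $\bar b$ pointwise.

The sets $X$ and $\tau X$ agree outside the convex hull of $\gamma\cup\tau\gamma$, and they disagree at every point strictly between $\gamma$ and $\tau\gamma$. Take $u\in\gamma$ and $v\in\tau\gamma$. Then $X\triangle\tau X$ differs from $[u,v]$ by a countable set which is definable with parameters, hence by a finite set. So $[u,v]=\psi(U;\bar d)$ for some $\cM$-formula $\psi$ and some $\bar d$.

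All increasing pairs of points in different galaxies have the same $\cP$-type. By compactness, every sufficiently long finite interval of $\Z$ is therefore an instance of $\psi$. After changing $\psi$ we may assume this for all nonempty finite intervals. Let $\mathcal F$ be the family of those instances $Y\subseteq\Z$ of $\psi$ for which exactly two pairs $(x,y)$ satisfy $x\in Y$, $y\notin Y$ and $|x-y|=1$. By Lemma~\ref{lem:adjacent}, this family is definable in $\cM$. It contains all nonempty finite intervals, and its other members are complements of such intervals.

For distinct $a,b,c,d$, the relation $\Sep(a,b,c,d)$ fails if and only if some member of $\mathcal F$ contains one of $\{a,c\}$, $\{b,d\}$ and is disjoint from the other.
\end{proof}

\subsection{Completing the proof}

By Propositions~\ref{prop:stable} and~\ref{prop:sep}, either $\cM$ is a reduct of $(\Z,S)$, or it defines $\Sep$. So Theorem~\ref{thm:order} follows from the next statement. It is contained in Fact~\ref{fact:codirection}, and we include a short proof.

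\begin{prop}
If $\cM$ defines $\Sep$, then $G$ is the automorphism group of $<$, $\Bet$, $\Cyc$ or $\Sep$.
\end{prop}

\begin{proof}
For distinct points, $\Sep(a,b,c,d)$ says that $(a,b,c)$ and $(a,d,c)$ have opposite cyclic orientations. So a permutation preserving $\Sep$ either preserves or reverses $\Cyc$. Hence $G^+:=G\cap\Aut(U,\Cyc)$ has index at most $2$ in $G$. An automorphism $h$ of $\Cyc$ is either increasing or a \emph{rotation}. The latter means that $U=I\cup J$ with $I<J$ nonempty, $h$ is increasing on $I$ and on $J$, and $hJ<hI$. Since $\Cyc$ defines $S$, the sets $I$ and $J$ are unions of galaxies.

Suppose that $G^+$ contains a rotation $h$, with cut $(I,J)$. Let $h'$ be any rotation, with cut $(I',J')$, and let $\bar a$ be a finite tuple. Choose $\tau\in\Aut(U,<)$ which sends the entries of $\bar a$ in $I'$ into $I$, and those in $J'$ into $J$. Then $h\tau\bar a$ and $h'\bar a$ have the same $\cP$-type. So $h'$ preserves $\cM$-types, and $G^+=\Aut(U,\Cyc)$. Thus $G$ is $\Aut(U,\Cyc)$ or $\Aut(U,\Sep)$.

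Otherwise $G^+=\Aut(U,<)$. Let $g\in G\setminus G^+$, and let $\rho$ be a decreasing permutation of $U$. Then $g\rho$ preserves $\Cyc$ and normalizes $\Aut(U,<)$. If it were a rotation, its cut would be invariant under the transitive group $\Aut(U,<)$. So $g\rho$ is increasing and $g$ is decreasing. Thus $G$ is $\Aut(U,<)$ or $\Aut(U,\Bet)$.
\end{proof}

\section{Proof of Theorem \ref{thm:presburger}}

In this section $\cP=(\N,+)$ and $\cM$ defines $S$. So $G$ fixes $\N$ pointwise and commutes with $S$. The $\cM$-definable relations on $\N$ are closed under finite changes and under translation by integer vectors.

Let $\cM_0$ be the structure given by $S$ and all basic relations definable in $\cM$. The main task is to show that $\cM$ is a reduct of $\cM_0$. Put
\[
H:=\{\lambda\in\Q_{>0}: L_\lambda\text{ is definable in }\cM\}.
\]
For $\lambda\in H$, the function $\fl{\lambda x}$ is definable from $L_\lambda$ and $S$.

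Write $x\asymp y$ if $x\le k(y+1)$ and $y\le k(x+1)$ for some $k\in\N$. We call the classes of this equivalence relation \emph{scales}. They are convex, and $\N$ is one of them. Write $x\ll y$ if $x<y$ and $x\not\asymp y$.

\subsection{Breakpoints, circuits and slopes}

\begin{lem}\label{lem:break}
Let $X\subseteq U$ be $\cM$-definable over $B$. There are $m\ge1$ and points $0=c_0<\dots<c_k$ of $\acl_\cM(B)$ such that $X$ agrees with a union of residue classes modulo $m$ on each $[c_i,c_{i+1})$ and on $[c_k,\infty)$. If $X$ is bounded and nonempty, then $\max X\in\acl_\cM(B)$.
\end{lem}

\begin{proof}
Take $m$ from Fact~\ref{fact:pres}(1). Let $F$ be the set of $x$ such that exactly one of $x$, $x+m$ lies in $X$. It is finite and $\cM$-definable over $B$. Let the $c_i$ enumerate $\{0\}\cup(F+m)$. Finally, $\max X\in F$ whenever the maximum exists.
\end{proof}

\begin{defn}
A \emph{circuit} is a tuple $\bar a\in U^n$, $n\ge2$, such that $\dim(\bar a)=\dim_\cM(\bar a)=n-1$ and every subtuple of length $n-1$ has $\dim$ equal to $n-1$.
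\end{defn}

The entries of a circuit are nonstandard. A circuit lies on a unique rational affine hyperplane $\ell(\bar x)=\mathrm{const}$. We take the linear form $\ell=\sum_j\ell_jx_j$ to have integer coefficients, and all of them are nonzero.

\begin{lem}\label{lem:circuit}
Let $n\ge2$. Suppose that $a_n$ is $\cM$-algebraic over $a_1,\dots,a_{n-1}$, but over no proper subtuple. Then some circuit has the same $\cM$-type as $\bar a$.
\end{lem}

\begin{proof}
By minimality, $\bar a$ and each of its subtuples of length $n-1$ have $\dim_\cM$ equal to $n-1$. So each entry is $\cM$-algebraic over the others. By Lemma~\ref{lem:generic}, choose $\bar a'$ of the same $\cM$-type with $\dim(\bar a')=n-1$. Each entry of $\bar a'$ is algebraic over the others, so $\bar a'$ is a circuit.
\end{proof}

\begin{lem}\label{lem:strip}
Let $\bar a\in U^n$ be a circuit with form $\ell$. There are an $\cM$-definable relation $R$ on which $\ell$ is bounded, and a linear set $\Lambda\subseteq R$ whose periods $p_1,\dots,p_{n-1}$ form a basis of $\ker\ell$, such that $\bar a\in\Lambda$.
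\end{lem}

\begin{proof}
The tuple $\bar a$ lies in an $\cM$-definable relation $R_0$ whose fibres over the first $n-1$ coordinates have bounded finite size. Write $R_0$ as a union of $k$ linear sets. A linear set with $n$ independent periods has fibres of unbounded size. So each of these sets has at most $n-1$ periods, and $R_0$ is covered by $k$ hyperplanes. Let $\Lambda$ be one of the linear sets containing $\bar a$. As $\dim(\bar a)=n-1$, it has exactly $n-1$ periods $p_i$, and they span $\ker\ell$. Put
\[
R:=\Bigl\{\bar x:\ \bar x+\sum_i j_ip_i\in R_0\text{ for all }j_1,\dots,j_{n-1}\in\{0,\dots,k\}\Bigr\}.
\]
This relation is $\cM$-definable and contains $\Lambda$. Let $\bar x\in R$. A hyperplane other than $\bar x+\ker\ell$ contains at most $(k+1)^{n-2}$ of the $(k+1)^{n-1}$ points $\bar x+\sum j_ip_i$. So $\bar x+\ker\ell$ is one of the $k$ hyperplanes. Hence $\ell$ takes at most $k$ values on $R$.
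\end{proof}

\begin{lem}\label{lem:slope}
Let $a$ be nonstandard, and let $b=\lambda a+\mu\in\acl_\cM(a)$, where $\lambda,\mu\in\Q$ and $\lambda>0$. Then $\lambda\in H$.
\end{lem}

\begin{proof}
The pair $(a,b)$ is a circuit. By Lemma~\ref{lem:strip}, $\cM$ defines an infinite $R\subseteq\N^2$ contained in finitely many lines of slope $\lambda$. Among the lines that contain infinitely many points of $R$, take the lowest, and let $R_1$ be the part of $R$ on it. The set $R_1$ is eventually periodic along this line, so it has bounded gaps.

For large $k$, it follows that $R_1$ agrees up to a finite set with the set of points of $R$ that have no point of $R$ on a lower line within distance $k$. The latter set is a Boolean combination of translates of $R$. So $R_1$ is $\cM$-definable. Up to a finite set, $L_\lambda$ is a finite union of translates of $R_1$.
\end{proof}

We note three consequences. First, $H$ is a group: it is clearly closed under inverses, and for products we apply Lemma~\ref{lem:slope} to $\fl{\lambda\fl{\lambda'a}}$. Second, if $O_{\lambda,n}$ is definable in $\cM$ then $\lambda\in H$, by applying Lemmas~\ref{lem:break} and~\ref{lem:slope} to $\max O_{\lambda,n}(a,U)$. Third, the set of $m$ such that $\cM$ defines $D_m$ is closed under divisors and least common multiples. So it is the set of finite divisors of a supernatural number $\fm$. The pair $(H,\fm)$ is admissible, because the second projection of $L_{r/s}$ is $D_r$ when $r/s$ is in lowest terms.

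\subsection{The case of a bounded infinite set}

Here we obtain an order from an extreme point of a bounded infinite definable set. This technique appears in \cite[Section 3]{Alo20}, where addition is available. Without addition, the order we obtain may compare only points of the same scale.

For $u\le v$ with $n\mid v-u$, write $[u,v]_n:=\{x\in[u,v]:n\mid x-u\}$. We call such a set an \emph{$n$-progression}.

\begin{lem}\label{lem:progression}
Suppose that an infinite progression $[u,v]_n\subseteq U$ is $\cM$-definable with parameters. Then at least one of the following holds:
\begin{enumerate}
\item $\le$ and $D_n$ are definable in $\cM$;
\item $H\ne1$ and $u\asymp v$.
\end{enumerate}
In either case, $\cM$ defines $O_{\lambda,n}$ for every $\lambda\in H$ with $\lambda>1$, and $[u,v]_n$ is $\cM_0$-definable over $\{u,v\}$.
\end{lem}

\begin{proof}
Write $[u,v]_n=\phi(U;\bar b)$ with $\phi$ an $\cM$-formula. A set $Y\subseteq\N$ is a finite $n$-progression if and only if there is exactly one $x\in Y$ with $x-n\notin Y$, and exactly one $y\in Y$ with $y+n\notin Y$. So $\cM$ defines the relation
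\[
T(x,y):\quad\text{some instance of $\phi$ is a finite $n$-progression that starts at $x$ and contains $y$.}
\]
For $x\in\N$, the section $T(x,\N)$ is an initial segment of $x+n\N$. In $U$ we have $T(u,v)$.

Suppose first that $T(x_0,\N)=x_0+n\N$ for some $x_0\in\N$. Then $D_n$ is definable. Consider the instances of $\phi$ that are finite $n$-progressions starting at $x_0$. Their last points form an infinite Presburger set, which has bounded gaps. For $y,y'\in x_0+n\N$, write $y\prec y'$ if one of these instances contains $y$ but not $y'$. Then $y\prec y'$ implies $y<y'$, and there is $k$ such that $y+k\le y'$ implies $y\prec y'$. Using $S$, we can therefore define the order on $x_0+n\N$, and then on $\N$. So (1) holds, and the last sentence of the lemma is clear.

Suppose now that $T(x,\N)$ is finite for every $x\in\N$. When it is nonempty, let $g(x)$ be its last point. The partial function $g$ is $\cM$-definable, and $g(u)\ge v$. Since $g(u)-u$ is infinite, $u$ is nonstandard. Moreover, $g(x)=\lambda_1x+\mu$ with $\lambda_1>1$ on an infinite arithmetic progression of $\N$ whose extension contains $u$. So $u\asymp v$, and $\lambda_1\in H$ by Lemma~\ref{lem:slope}. Thus (2) holds.

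Let $\Delta:=\{(x,y):x\le y,\ n\mid y-x\}$, and fix $\lambda_0$ with $1<\lambda_0<\lambda_1$. For large $k$, the relation
\[
y\in\{x,x+n\}\ \vee\ \bigvee_{j\le k}T(x+j,y+j)
\]
is contained in $\Delta$, and it contains all $(x,y)\in\Delta$ with $x$ large and $y\le\lambda_0x$. Let $1<\lambda\in H$. Composing this relation with itself a fixed number of times gives an $\cM$-definable $T_n$ with $O_{\lambda,n}\subseteq T_n\subseteq\Delta$. Let $T'(x,y)$ say that $T_n(x,y-j)$ for some $0\le j<n$. Then $T'$ contains $O_{\lambda,1}$ and is contained in $\le$. Hence
\[
O_{\lambda,n}(x,y)\iff T_n(x,y)\wedge T'(y,\fl{\lambda x}).
\]
Finally, if $\lambda\in H$ and $v\le\lambda u$, then $[u,v]_n$ is defined by $O_{\lambda,n}(u,x)\wedge O_{\lambda,n}(x,v)$.
\end{proof}

\begin{prop}\label{prop:intervals}
Let $Y\subseteq U$ be bounded, infinite, and $\cM$-definable with parameters.
\begin{enumerate}
\item Every interval whose endpoints lie in one scale is $\cM$-definable with parameters.
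\item If $Y$ contains a progression whose endpoints lie in different scales, then $\cM$ defines $\le$.
\end{enumerate}
\end{prop}

\begin{proof}
By Fact~\ref{fact:pres}(1), for suitable $m$ the set $Y+\{0,\dots,m-1\}$ is a finite union of intervals. Fill in the finite components of its complement, and then delete the finite components of the result. We get a nonempty bounded set $Z$, $\cM$-definable with parameters, such that all components of $Z$ and of $U\setminus Z$ are infinite.

(1) Let $v:=\max Z$. One of $Z$ and $U\setminus Z$ does not contain $0$. Write this set as $\psi(U;\bar b)$, with $\psi$ an $\cM$-formula. Its least point $w$ is nonstandard, and it contains $w+\N$. Let $\theta(x,k)$ be the Presburger formula saying that some instance of $\psi$ has least point $x$ and contains $[x,x+k]$. By Fact~\ref{fact:pres}(1), there is $m'$ such that $\theta(\N,k)$ is eventually $m'$-periodic for every $k\in\N$. Since $\theta(w,k)$ holds, so does $\theta(x,k)$ for every nonstandard $x\equiv w\pmod{m'}$.

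Given $k\in\N$ with $k\ge m'$, choose such an $x$ with $k-m'<v-x\le k$. The corresponding instance of $\psi$ meets $Z$ exactly in $[x,v]$. As $k$ is arbitrary, by saturation some instance of $\psi$ meets $Z$ in an infinite interval. By Lemma~\ref{lem:progression}, $\cM$ defines either $\le$ or the relations $O_{\lambda,1}$ for arbitrarily large $\lambda$. Both alternatives give (1).

(2) Using (1), delete from $Z$ all components whose endpoints lie in one scale. The remaining set $Z'$ is $\cM$-definable with parameters, and it is nonempty by hypothesis. Let $v:=\max Z'$. Every other endpoint $c$ of a component of $Z'$ satisfies $c\ll v$. By quantifier elimination, the $\cP$-type of $v$ over these endpoints is determined by this property and the residues of $v$. So some $\tau\in\Aut(U,+)$ fixes the other endpoints and has $v\ll\tau v$. Then $\tau Z'\setminus Z'=[v+1,\tau v]$ is $\cM$-definable with parameters. By Lemma~\ref{lem:progression}, $\cM$ defines $\le$.
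\end{proof}

\subsection{The case of a long circuit}

A circuit of length at least three forces the elements of $G$ to satisfy a functional equation of Pexider type. Solving it gives addition within each scale.

\begin{prop}\label{prop:addition}
Suppose that there is a circuit $\bar a$ of length $n\ge3$. Then $H=\Q_{>0}$, and
\[
\sigma(x+y)=\sigma(x)+\sigma(y)\qquad\text{for all }\sigma\in G\text{ and all }x\asymp y.
\]
In particular, $\cM$ defines $A$. If the entries of $\bar a$ do not all lie in one scale, then $\cM$ defines~$+$.
\end{prop}

\begin{proof}
Let $W$ be the quotient by $\Z$ of the ordered group generated by $U$. It is an ordered $\Q$-vector space, and its positive elements are the nonstandard galaxies. So $W_{>0}$ is also divided into scales. Each $\sigma\in G$ induces a permutation of $W_{\ge0}$ fixing $0$, which we again call $\sigma$.

Take $\ell$, $R$, $\Lambda$ and $p_1,\dots,p_{n-1}$ as in Lemma~\ref{lem:strip}, and let
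\[
K:=\Bigl\{\sum_iw_ip_i: w_i\in W_{\ge0}\Bigr\}\subseteq W^n.
\]
Every point of $K$ is the image of a tuple in $R$. Since $G$ preserves $R$ and $\ell$ is bounded on $R$,
\begin{equation}\label{eq:pexider}
\sum_j\ell_j\,\sigma(x_j)=0\qquad\text{for all }\bar x\in K,\ \sigma\in G.
\end{equation}
Put $c:=\sum_ip_i$. All its coordinates are positive, because $\ker\ell$ is not a coordinate hyperplane. For $j\ne k$ let $v_{jk}:=e_j-(\ell_j/\ell_k)e_k\in\ker\ell$, where the $e_j$ are the standard basis vectors. Each $v_{jk}$ is a rational combination of the $p_i$. So there is a rational $\epsilon>0$ such that, for any two vectors $v,v'$ of this form,
\begin{equation}\label{eq:cone}
tc+sv+rv'\in\tfrac t2c+K\qquad\text{whenever }t\in W_{>0}\text{ and }|s|,|r|\le\epsilon t.
\end{equation}

\emph{Step 1. If $x$, $x+s$, $x+r$, $x+s+r$ lie in one scale of $W_{>0}$, then for all $\sigma\in G$,}
\begin{equation}\label{eq:affine}
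\sigma(x+s+r)-\sigma(x+s)-\sigma(x+r)+\sigma(x)=0.
\end{equation}
First let $x=c_1t$ and $|s|,|r|\le\epsilon t$. Apply \eqref{eq:pexider} to the four points
\[
tc+sv_{12}+rv_{13},\qquad tc+sv_{12},\qquad tc+rv_{13},\qquad tc,
\]
and add the resulting equations with signs $+,-,-,+$. Each coordinate other than the first depends on at most one of $s$ and $r$, so its terms cancel. This leaves \eqref{eq:affine}.

In general, subdivide using the points $x+\frac iNs+\frac jNr$, $0\le i,j\le N$. None of them is smaller than the least of the four given points. So for large $N\in\N$ the case just proved applies to each of the $N^2$ small parallelograms. Summing gives \eqref{eq:affine}.

\emph{Step 2. $H\ne1$.} Choose $x,y\in U$ with $\dim(x,y)=2$ and $\frac54y<x<\frac32y$, and let $z:=2y-x$. These three points lie in one scale. By Step 1, $\sigma x-2\sigma y+\sigma z$ is finite for every $\sigma\in G$. So the $G_{\{x,y\}}$-orbit of $z$ lies in one galaxy, and $(x,y,z)$ is a circuit. By Lemma~\ref{lem:strip}, it lies in an $\cM$-definable relation $R'$ on which the form $x_1-2x_2+x_3$ is bounded. The set $\{x':\exists z'\,R'(x',y,z')\}$ is then bounded, and it contains $x$. By Lemma~\ref{lem:break}, its maximum lies in $\acl_\cM(y)$. So the maximum is $\lambda y+\mu$ for some rationals $\mu$ and $\lambda\ge\frac54$. By Lemma~\ref{lem:slope}, $\lambda\in H$.

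\emph{Step 3. Every $\sigma\in G$ is additive on each scale.} Let $C$ be a scale of $W_{>0}$. By Step 1, for $x,y\in C$ the element $\kappa:=\sigma(x+y)-\sigma(x)-\sigma(y)$ does not depend on $x$. By symmetry it does not depend on $y$. So $x\mapsto\sigma(x)+\kappa$ is additive on $C$, and hence commutes with multiplication by positive rationals. By Step 2, $\sigma$ itself commutes with multiplication by some $\lambda\ne1$. Therefore $\kappa=0$.

Thus every $\sigma\in G$ commutes on $W_{>0}$ with every $\lambda\in\Q_{>0}$. So $\fl{\lambda a}\in\acl_\cM(a)$ for all $a$, and $H=\Q_{>0}$ by Lemma~\ref{lem:slope}. Since $(H,\fm)$ is admissible, $G$ preserves all residue classes. Now let $x\asymp y$ in $U$. Then $\sigma(x+y)-\sigma(x)-\sigma(y)$ is a standard integer divisible by every $m$, so it is $0$. By Fact~\ref{fact:sven}, $\cM$ defines $A$.

\emph{Step 4. Suppose that the entries of $\bar a$ do not all lie in one scale.} Since $\bar a\in\Lambda$, some period $d$ of $\Lambda$ has a zero coordinate $d_k$. Choose $j$ with $d_j>0$, and let $\sigma\in G$. By Step 3, for $t\in W_{>0}$ the restriction of $\sigma$ to the scale of $t$ extends to a $\Q$-linear map $\sigma_t$ on the convex subgroup generated by $t$.

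Let $0<u\ll t$ in $W$. By \eqref{eq:cone}, the points $td+uc$ and $td+uc+\epsilon u\,v_{jk}$ lie in $K$. They differ only in coordinates $j$ and $k$. Their $j$-th coordinates lie in the scale of $t$, and their $k$-th coordinates lie in the scale of $u$. Subtracting the two instances of \eqref{eq:pexider} gives
\[
\ell_j\,\sigma_t(\epsilon u)-\ell_j\,\sigma_u(\epsilon u)=0.
\]
So $\sigma_t(u)=\sigma(u)$, and $\sigma(t+u)=\sigma_t(t)+\sigma_t(u)=\sigma(t)+\sigma(u)$. Thus $\sigma$ is additive on all of $W_{\ge0}$. As in Step 3, it is additive on $U$. By Fact~\ref{fact:sven}, $\cM$ defines $+$.
\end{proof}

\begin{cor}\label{cor:acl}
For every finite $B$ we have $\acl_\cM(B)=\dcl_{\cM_0}(B)$.
\end{cor}

\begin{proof}
This is clear if $\cM$ defines $+$, so assume that it does not. We have $\acl_\cM(\emptyset)=\N$. Membership in $\dcl_{\cM_0}$ depends only on $\cM$-types. So by Lemma~\ref{lem:circuit} it is enough to show that $a_n\in\dcl_{\cM_0}(a_1,\dots,a_{n-1})$ for every circuit $\bar a$.

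For $n=2$ this follows from Lemma~\ref{lem:slope}. Let $n\ge3$. By Proposition~\ref{prop:addition}, the entries of $\bar a$ lie in one scale, and $A$ is a relation of $\cM_0$. So $\cM_0$ has a circuit of the form $(x,y,x+y)$. By Proposition~\ref{prop:addition} applied to $\cM_0$, its automorphisms are additive on each scale. They therefore preserve the equation
\[
\sum_{\ell_j>0}\ell_ja_j=\sum_{\ell_j<0}|\ell_j|a_j+\ell(\bar a),
\]
in which $\ell(\bar a)$ is a standard integer. An automorphism of $\cM_0$ fixing $a_1,\dots,a_{n-1}$ must then fix $a_n$.
\end{proof}

\subsection{Telling the structures apart}

In this subsection $H$, $\fm$ and $\fn$ denote arbitrary admissible data. A congruence modulo a supernatural number means congruence modulo each of its finite divisors.

\begin{prop}\label{prop:distinct}
The structures in parts \textup{(1)--(3)} of Theorem~\ref{thm:presburger} define no basic relations besides those in their signatures.
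\end{prop}

\begin{proof}
For nonstandard $a$, let $[a]:=\{\fl{\lambda a}+j:\lambda\in H,\ j\in\Z\}$. These countable sets, which we call \emph{blocks}, partition $U\setminus\N$. Each block lies in one scale. If $H\neq1$, it is cofinal and coinitial in that scale.

Let $a\equiv a'\pmod\fm$ be nonstandard. Then $a'-a$ is divisible by all powers of the primes occurring in $H$. So the increasing bijection $f\colon[a]\to[a']$ given by $\fl{\lambda a}+j\mapsto\fl{\lambda a'}+j$ satisfies
\[
f(x)-x=\lambda(a'-a)\qquad\text{for }x=\fl{\lambda a}+j.
\]
Each $\lambda\in H$ is a unit at the primes not occurring in $H$, so $f(x)\equiv x\pmod\fm$. Also, $f$ preserves $S$, the relations $L_\lambda$ and the functions $\fl{\lambda x}$, for $\lambda\in H$. If $(H,\fm,\fn)$ is admissible, then $(\lambda-1)(a'-a)$ is divisible by $e(H)\fm$, and hence by $\fn$. So $f(x)-x$ is constant modulo $\fn$ on $[a]$.

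Consider the injective maps $f$ which are unions of the identity on $\N$ and finitely many such maps between blocks. We impose the following further conditions.
\begin{itemize}
\item If $\le$ is in the signature, then $f$ is increasing.
\item In part (3), $x\asymp y$ if and only if $f(x)\asymp f(y)$. Moreover, on each scale $f$ is increasing and $f(x)-x$ is constant modulo $\fn$.
\end{itemize}
These maps are partial isomorphisms of the structure in question, and the family is closed under inverses. We show that $f$ extends to the block of any $a\notin\operatorname{dom}f$, with infinitely many choices for the image $a'$ of $a$.

In parts (1) and (2), take any $a'\equiv a\pmod\fm$ outside the range of $f$; in part (2), take it in the cut corresponding to that of $a$. In part (3), suppose first that the scale of $a$ misses $\operatorname{dom}f$. Take $a'\equiv a\pmod\fm$ in a scale that misses the range, placed in the corresponding position if $\le$ is in the signature.

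Suppose now that the scale of $a$ meets $\operatorname{dom}f$ in a nonempty set $E$. The point $a$ cuts $E$ into two nonempty parts, each a union of galaxies. By saturation, the corresponding cut of $f(E)$ contains infinitely many points with any prescribed consistent system of residues. Take $a'$ in this cut with $a'-a\equiv f(x)-x\pmod\fn$ for $x\in E$. In particular $a'\equiv a\pmod\fm$. For $x\in E$, $\lambda\in H$ and $j\in\Z$, we have
\[
\fl{\lambda a}+j<x\iff a<\fl{x/\lambda}\iff a'<\fl{f(x)/\lambda}\iff\fl{\lambda a'}+j<f(x).
\]
So the extension satisfies our conditions.

Hence the family is a back-and-forth system, and its members are elementary. We now go through the basic relations.
\begin{itemize}
\item The algebraic closure of a finite set is the union of $\N$ and the blocks that meet the set. This excludes $A$, $+$, and $L_\lambda$ for $\lambda\notin H$. Hence it also excludes $O_{\lambda,n}$ for $\lambda\notin H$.
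\item Nonstandard points congruent modulo $\fm$ have the same type. This excludes $D_m$ for $m\nmid\fm$.
\item Let $\lambda\in H$, and suppose that $O_{\lambda,n}(a,b)$ holds with $a$ nonstandard and $b\notin[a]$. In part (1) we can fix $a$ and move $b$ to another scale. In part (3), if $n\nmid\fn$, we can fix $a$ and move $b$ to a point congruent to it modulo $\fn$ but not modulo $n$. This excludes the remaining relations $O_{\lambda,n}$.
\item If $\le$ is not in the signature, we can exchange two nonstandard points $a\ll b$ with the same residues. This excludes $\le$.\qedhere
\end{itemize}
\end{proof}

\begin{prop}\label{prop:local}
The structure $\cA$ defines all the relations $D_m$, $L_\lambda$ and $O_{\lambda,n}$, but not $\le$. The structure $\cA^{\le}$ does not define $+$.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:addition}, $\cA$ defines all $L_\lambda$, and hence all $D_m$. The relation $O_{2,1}$ is a projection of $A$. So for every $n$ some infinite $n$-progression is definable with parameters, and Lemma~\ref{lem:progression} gives all $O_{\lambda,n}$.

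Every triple in $A$ lies in one scale. Let $a$ be nonstandard, and let $C$ be its scale. Take $\tau\in\Aut(U,+)$ with $a\ll\tau a$. The permutation which is $\tau$ on $C$, $\tau^{-1}$ on $\tau C$ and the identity elsewhere preserves $S$ and $A$, but not $\le$.

Next take a nonstandard $b\ll a$. As $b\notin\acl(a)$, some $\tau\in\Aut(U,+)$ fixes $a$ and moves $b$. Let $\sigma$ be $\tau$ on $C$ and the identity elsewhere. It preserves $S$, $A$ and $\le$. But $\sigma(a+b)=a+\tau b\ne a+b=\sigma a+\sigma b$.
\end{proof}

\subsection{Completing the proof}

We return to an arbitrary $\cM$, with its invariants $H$ and $\fm$.

\begin{prop}\label{prop:unary}
If $X\subseteq U$ is $\cM$-definable over $B$, then it is $\cM_0$-definable over $B$.
\end{prop}

\begin{proof}
Write $X=\phi(U;\bar b)$ with $\phi$ an $\cM$-formula. From some point on, $X$ agrees with a periodic set $\Pi$. By elementarity, the same holds for an instance of $\phi$ with standard parameters. So $\Pi$ is definable in $\cM$. If $m$ is its least period, then $D_m(x)$ is equivalent to $\bigwedge_{j<m}(x+j\in\Pi\leftrightarrow j\in\Pi)$. Hence $m\mid\fm$, and $\Pi$ is definable in $\cM_0$.

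It remains to treat the bounded set $Y:=X\triangle\Pi$. Take $c_0,\dots,c_k$ for $Y$ as in Lemma~\ref{lem:break}, so that $Y\subseteq[0,c_k)$. By Corollary~\ref{cor:acl}, the galaxies of the $c_i$ are contained in $\dcl_{\cM_0}(B)$. Let $I:=[c_i,c_{i+1})$. We show that $Y\cap I$ is $\cM_0$-definable over $B$. We may assume that $I$ is infinite and meets $Y$.

Then $Y\cap I$ contains a progression whose endpoints lie in the galaxies of $c_i$ and $c_{i+1}$. By Proposition~\ref{prop:intervals}, $I$ is $\cM$-definable with parameters. Let $n$ be the least period of $Y$ on $I$. The set
\[
\Bigl\{x:\ \bigwedge_{j<n}\bigl(x+j\in I\ \wedge\ (x+j\in Y\leftrightarrow c_i+j\in Y)\bigr)\Bigr\}
\]
is $\cM$-definable with parameters. It equals $[c_i,v]_n$ for some $v$ in the galaxy of $c_{i+1}$. By Lemma~\ref{lem:progression}, it is $\cM_0$-definable over $\{c_i,v\}$, and hence over $B$. Finally, $Y\cap I$ differs from a finite union of translates of this progression by finitely many points in the galaxy of $c_{i+1}$.
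\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:presburger}]
We show by induction on the length that tuples with the same $\cM_0$-type have the same $\cM$-type. Let $(\bar b,a)$ and $(\bar b',a')$ have the same $\cM_0$-type. By the induction hypothesis, after applying an element of $G$ we may assume that $\bar b=\bar b'$. Then $a$ and $a'$ have the same $\cM_0$-type over $\bar b$. By Proposition~\ref{prop:unary}, they have the same $\cM$-type over $\bar b$. By Fact~\ref{fact:sven}, it follows that $\cM$ and $\cM_0$ are interdefinable.

Next we identify $\cM_0$. If $\cM$ defines $A$, then by Proposition~\ref{prop:local} it is one of the structures in (4). Assume that $\cM$ does not define $A$. Suppose that it defines no $O_{\lambda,n}$. If it does not define $\le$, it is $\cS(H,\fm)$. If it defines $\le$, then $H=1$, and it is $\cS(1,\fm)^{\le}$.

Finally, suppose that $\cM$ defines some $O_{\lambda,n}$, so that $H\ne1$. By Lemma~\ref{lem:progression}, the set of $n$ for which $O_{\lambda,n}$ is definable is the same for all $\lambda\in H$ with $\lambda>1$. It is closed under least common multiples, by taking intersections. It is closed under divisors, by the same lemma applied to unions of translates of an infinite $n$-progression. So it is the set of finite divisors of a supernatural number $\fn$, and clearly $\fm\mid\fn$.

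Let $n\mid\fn$, and let $\lambda=a/b>1$ be an element of $H$ in lowest terms. The formula $\exists y\,(L_\lambda(x,y)\wedge O_{\lambda,n}(x,y))$ defines the set of multiples of $bn/\gcd(n,a-b)$. So $n\mid(a-b)\fm$. As $n$ and $\lambda$ were arbitrary, $\fn\mid e(H)\fm$. Thus $(H,\fm,\fn)$ is admissible, and $\cM$ is one of the structures in (3).

Uniqueness and the last two sentences of the theorem follow from Propositions~\ref{prop:distinct} and~\ref{prop:local}.
\end{proof}

\section{Proof of Theorem \ref{thm:decision}}

\subsection{The case with successor}

By Theorem~\ref{thm:presburger}, $(\N,S,R)$ is interdefinable with $(\N,S,F)$ for some set $F$ of basic relations. A definition of $R$ uses only finitely many of them, so $F$ can be taken finite. We can find such an $F$ by searching through all finite sets and all candidate definitions in both directions, since Presburger arithmetic is decidable. In the same way we find a finite set $F'$ for $R'$. It remains to decide whether each member of $F'$ is definable in $(\N,S,F)$.

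If $F$ contains $+$ or $A$, the answer is given by Proposition~\ref{prop:local}. Otherwise, let $H$ be generated by the numbers $\lambda$ appearing in $F$. Let $\fn$ be the least common multiple of the following:
\begin{itemize}
\item $p^\infty$, for each prime $p$ occurring in $H$;
\item $m$, for each $D_m\in F$;
\item $n$, for each $O_{\lambda,n}\in F$.
\end{itemize}
Define $\fm$ in the same way, with $n$ replaced by $n/\gcd(n,e(H))$. These are the least admissible parameters compatible with $F$.

By Theorem~\ref{thm:presburger}, $(\N,S,F)$ is a structure of the list with these parameters. It has $\le$ in its signature exactly when $\le$ belongs to $F$. It lies in part (3) exactly when $H\ne1$ and $F$ contains $\le$ or some $O_{\lambda,n}$. By Proposition~\ref{prop:distinct}, it now suffices to test divisibility and membership in $H$. The latter is a system of linear equations over $\Z$ in the exponents of the primes. This proves Theorem~\ref{thm:decision}(1).

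\subsection{The case without successor}

We use the standard coding of counters by prime powers \cite{Min67,Con72}. We work over $\Z$; the proof over $\N$ is the same.

Take a deterministic two-counter machine with states $q_1,\dots,q_k$, where $k\ge2$. Assume that it starts in $q_1$ with empty counters, that $q_k$ is the only state with no instruction, and that it empties its counters before it halts. It is undecidable whether such a machine halts \cite{Min67}.

Choose distinct primes $p_1,\dots,p_k>3$, and let $E$ be the set of integers coprime to $6p_1\cdots p_k$. For $u\in E$, call $up_i2^s3^t$ the \emph{$u$-code} of the configuration with state $q_i$ and counters $s,t$. Being a code with a given state and given results of the two zero tests is a Boolean combination of divisibility conditions. On each such set, one step of the machine is multiplication by a fixed rational number. So the graph $T$ of the one-step map on codes is effectively definable in $(\Z,+)$. The same holds for
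\[
I:=p_1E,\qquad R:=T\times I,\qquad R':=\{(up_1,up_k):u\in E\}.
\]
The structures $(\Z,R)$ and $(\Z,T,I)$ are interdefinable.

If the machine halts after $n$ steps, then $R'$ is the restriction to $I$ of the $n$-th iterate of $T$. So $R'$ is definable from $R$.

Suppose that the machine does not halt. For $u\in E$, let $\Gamma_u$ be the connected component of $up_k$ in the graph $T$. By determinism, $\Gamma_u$ consists of the $u$-codes of those configurations from which the machine reaches $q_k$ with empty counters. In particular, $\Gamma_u\cap I=\emptyset$. For distinct $u,u'\in E$, exchange the $u$-codes in $\Gamma_u$ with the corresponding $u'$-codes in $\Gamma_{u'}$, and fix all other integers. This is an automorphism of $(\Z,T,I)$. It fixes $up_1$ and moves $up_k$, so it does not preserve $R'$. Since the sets $\Gamma_u$ are pairwise disjoint, we can choose $u,u'$ so that it fixes any given finite set. Hence $R'$ is not definable from $R$, even with parameters. This proves Theorem~\ref{thm:decision}(2).

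\end{document}
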